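# The triplet law for strong chaos in weakly coupled lattices of symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kaneko–Konishi lattice of $N$ rotors with weak coupling $K$, in any dimension. Simulations indicate that strong chaos, with a Lyapunov exponent of order $\sqrt K$, occurs with probability proportional to $KN$ and comes from resonances of three neighbouring rotors. We give a rigorous reduction of this problem to the Hamiltonian of a single triplet. On times of order $K^{-1/2}\ln(1/K)$ we find the exact limiting law of the largest exponent. It is a Poisson law whose intensity is the chaotic phase volume of the triplet. For infinite times we bound the whole Lyapunov spectrum by the same volume, uniformly in $N$. In particular, the probability of strong chaos is $O(KN)$ and the Kolmogorov–Sinai entropy is $O(NK^{3/2})$, without logarithmic corrections. The limiting intensity is nonzero exactly when the triplet has positive metric entropy, a property that we do not prove.

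## 1 Introduction

The Kolmogorov–Arnold–Moser (KAM) theory shows that a weakly perturbed integrable system keeps most of its invariant tori. It says much less about how large the chaotic component is, how fast trajectories separate there, and how the answers depend on the number of degrees of freedom. For long lattices of weakly coupled nonlinear oscillators, most of what is known comes from simulations.

Mulansky, Ahnert, Pikovsky and Shepelyansky [1] studied the chain of maps introduced by Kaneko and Konishi [2]. They found that the probability of chaos scales as $KN$ and that the typical exponent scales as $\sqrt K$. They explained both laws heuristically by triplets of neighbouring rotors with nearly equal frequencies. For disordered chains Basko [3,4] proposed that the probability of chaos is $1-e^{-wN}$, with $w$ given by the chaotic volume of a resonant triple, and checked this numerically. Later simulations showed that the rescaled Lyapunov spectrum of short-range networks falls off more and more steeply near the integrable limit [5,6]. The difficulty in proving such laws is that resonant pairs are far more frequent than triplets, and higher resonances are dense.

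The mathematical results address neighbouring questions. Biasco and Chierchia [7] bound the complement of the primary and secondary tori by $K|\ln K|^a$. Their theorem is for fixed $N$ and for generic potentials, a class that excludes trigonometric polynomials. Wayne's KAM theorem for chains [8] needs a coupling smaller than a high power of $1/N$. De Roeck and Huveneers [9] control energy transport in the rotor chain to all orders, but not the tangent dynamics. Entropy bounds based on the instantaneous Hessian [10] do not detect integrability, and the elementary bound here is $O(N\sqrt K)$. As for lower bounds, positive metric entropy of the single standard map was obtained only in 2026, and at large parameters [11,12].

In this paper we prove an exact triplet law on a logarithmic time scale, and the corresponding upper bound for the infinite-time spectrum. The triplet Hamiltonian is that of [1], and the form of the law is that proposed in [4]. Our cluster construction is a local version of Nekhoroshev's geometry of resonances, with confinement by energy conservation [13,14]. Resonant clusters also appear in [9].

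Section 2 introduces the model, and Section 3 states the scaling laws. In Section 4 we decompose the lattice into resonant clusters. In Section 5 we estimate the instability of all clusters other than slow triplets. Sections 6 and 7 prove the finite-time and infinite-time laws.

## 2 Basic model

The sites form the periodic lattice $(\mathbb Z/L)^d$, with $L\ge4$ and $N=L^d$. We identify a bond with the vector $\beta\in\mathbb Z^N$ that has entries $+1$ and $-1$ at its two ends. The map $F$ is
$$\bar p=p-K\nabla V(x),\qquad \bar x=x+\bar p,\qquad V(x)=-\sum_\beta\cos(\beta\cdot x).\tag{1}$$
For $d=1$ this is model A of [1]. It preserves the uniform probability $\mathbb P$ on $\mathbb T^{2N}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Brackets $\langle\cdot\rangle$ denote averages over $\mathbb P$, and $|\cdot|_{\mathbb T}$ is the distance to $2\pi\mathbb Z$.

Put $\varepsilon=\sqrt K$. Tangent vectors are measured by the Euclidean norm of $(\delta x,\delta p/\varepsilon)$, so that $\|DF^{\pm1}-I\|\le C\varepsilon$.

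Our probability estimates use one fact. If $k_1,\dots,k_r$ are linearly independent integer vectors, then the angles $k_i\cdot x$ and $k_i\cdot p$ are independent and uniform. Since the lattice has no triangles, any three distinct bonds are linearly independent.

A *triplet* $\Delta$ is a pair of bonds $\beta_1,\beta_2$ with a common site, both oriented away from that site. There are $\kappa N$ triplets, where $\kappa=d(2d-1)$. The coordinates of a triplet are
$$z_\Delta=(\phi,\omega),\qquad \phi_i=\beta_i\cdot x,\qquad \omega_i=\beta_i\cdot p/\varepsilon,$$
with $\beta_i\cdot p$ taken in $(-\pi,\pi]$. The point $z_\Delta$ has distribution $K\nu$ on the region $|\omega_i|\le\pi/\varepsilon$, where $d\nu=d\phi\,d\omega/(2\pi)^4$.

The *triplet flow* $\varphi^t$ on $\mathbb T^2\times\mathbb R^2$ is
$$\dot\phi_i=\omega_i,\qquad \dot\omega_1=-2\sin\phi_1-\sin\phi_2,\qquad \dot\omega_2=-\sin\phi_1-2\sin\phi_2 .$$
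It has no parameters. It preserves $\nu$ and the Hamiltonian
$$H_3=\tfrac13(\omega_1^2-\omega_1\omega_2+\omega_2^2)-\cos\phi_1-\cos\phi_2 .$$

## 3 Lyapunov exponents and their scaling

### 3.1 Lyapunov exponents

Let $\lambda_1\ge\dots\ge\lambda_N\ge0$ be the nonnegative half of the Lyapunov spectrum of $F$. For finite times we use a version of the fast Lyapunov indicator [15],
$$\lambda^{(T)}=\frac1T\max_{0\le t\le T}\ln\|DF^t\| .$$
The triplet flow has exponents $\lambda_*,0,0,-\lambda_*$ almost everywhere. Define
$$W(u)=\nu\{\lambda_*>u\},\qquad h_3=\int\lambda_*\,d\nu=\int_0^\infty W(u)\,du .$$
Although $\nu$ is infinite, we show in Section 5.3 that $h_3<\infty$. Thus $W(u)$ is finite for $u>0$, and it is continuous outside a countable set.

### 3.2 Scaling of the probability of strong chaos

**Theorem 1.** *Let $a,u>0$ satisfy $1/2<au<1$, and let $W$ be continuous at $u$. Put $T=\lfloor aK^{-1/2}\ln(1/K)\rfloor$. Let $K\to0$ with $KN$ bounded. Then, uniformly in $L$, the events*
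$$\{\lambda^{(T)}>u\sqrt K\}\qquad\text{and}\qquad\{\lambda_*(z_\Delta)>u\ \text{ for some triplet }\Delta\}$$
*differ by a set of probability $o(KN)$. Moreover,*
$$\mathbb P\big(\lambda^{(T)}>u\sqrt K\big)=1-e^{-\kappa W(u)KN}+o(KN).\tag{2}$$

Strong chaos can therefore be read off from the initial state, one triplet at a time. The collapse of the rescaled distributions reported in [1] holds on this time scale, with scaling function $\kappa W$.

The condition $au>1/2$ excludes resonant pairs close to their separatrix. The condition $au<1$ is needed in the proof because the neighbours perturb a triplet by a relative amount $K$.

### 3.3 Scaling of the spectrum and of the entropy

The next result concerns infinite times and has no restriction on $N$.

**Theorem 2.** *For every $u\ge0$,*
$$\limsup_{K\to0}\ \sup_{L\ge4}\ \frac1{KN}\Big\langle\sum_{i=1}^N\Big(\frac{\lambda_i}{\sqrt K}-u\Big)_+\Big\rangle\le\kappa\int_u^\infty W(v)\,dv .\tag{3}$$

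By Pesin's formula [16], the Kolmogorov–Sinai entropy is $h=\langle\sum_i\lambda_i\rangle$. Taking $u=0$ in (3) gives
$$h\le(\kappa h_3+o(1))\,NK^{3/2}.$$
For $K$ bounded away from zero the trivial bound $h\le CN\sqrt K$ is of the same order. Markov's inequality then gives, for all $K\le1$, $L\ge4$ and $u>0$,
$$\mathbb P(\lambda_1>u\sqrt K)\le\big\langle\#\{i:\lambda_i>u\sqrt K\}\big\rangle\le C_d\,KN/u .$$
In a large lattice, only a fraction $O(K)$ of the exponents can be of order $\sqrt K$.

## 4 Resonant clusters

In Sections 4 and 5 the lattice may be any graph without triangles, with degrees at most $2d$ and with $N\le\varepsilon^{-9d}$ sites. We fix
$$m=18d+6,\qquad 0<\eta\le10^{-4}/m,\qquad \text{an integer } n\ge(200+9d)/\eta .$$
Constants $c,C$ may depend on these numbers, but not on $\varepsilon$ or on the graph. We always take $\varepsilon$ sufficiently small.

### 4.1 Construction

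A *harmonic* is a nonzero integer vector $k$ with $\sum_jk_j=0$ and $|k|_1\le2n$, whose support has diameter at most $n$.

A *cluster* $Q$ is a set of linearly independent harmonics. It has a rank $r_Q=|Q|$, a real span $\Lambda_Q$ and a radius $R_Q=\varepsilon^{-\eta r_Q}$. Its support is the union of the supports of its harmonics. A harmonic is *near* $Q$ if the two supports are within distance $n$.

Divide each momentum circle into $\lceil2\pi/\varepsilon\rceil$ equal arcs. Let $\hat p$ be the centre of the cell that contains the initial momentum. Starting with no clusters, repeat the following step.

Let $r(k)$ be the total rank of the clusters near $k$. If some harmonic $k$ outside the span of the existing clusters satisfies
$$|k\cdot\hat p|_{\mathbb T}\le\varepsilon^{1-\eta\min(r(k)+1,m)},\tag{4}$$
take the first such $k$ in a fixed order. Merge it with all the clusters near it into one cluster.

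We stop when no such $k$ is left. We also stop, and say that the construction *fails*, if a cluster of rank at least $m$ appears. At every stage the clusters have bounded diameters and lie at mutual distances greater than $n$. Every $k\in Q$ satisfies $|k\cdot\hat p|_{\mathbb T}\le\varepsilon R_Q$.

Suppose that the construction succeeds. Let $v_Q\in\Lambda_Q$ be the vector for which $k\cdot v_Q$ equals the representative of $k\cdot\hat p$ in $(-\pi,\pi]$, for every $k\in Q$. Only finitely many Gram matrices occur, so $|v_Q|\le C\varepsilon R_Q$. Put
$$p^*=\hat p-\sum_Qv_Q .$$
Let $R_j=R_Q$ on the support of $Q$, and $R_j=1$ at all other sites.

Call $k$ *resonant* if $k\cdot p^*\in2\pi\mathbb Z$. A cluster of rank two is *clean* if $|k\cdot p^*|_{\mathbb T}\ge\varepsilon^{1/2}$ for every nonresonant $k$ near it. The remaining clusters of rank at least two are *irregular*.

**Lemma 1.** *(a) Every resonant harmonic lies in some $\Lambda_Q$. A nonresonant harmonic $k$ satisfies $|k\cdot p^*|_{\mathbb T}\ge\frac12\varepsilon^{1-\eta}R_j$ for all sites $j$ within distance $n$ of its support. If it lies in some $\Lambda_Q$, then $|k\cdot p^*|_{\mathbb T}\ge c$.*

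*(b) The probability of failure is at most $CN\varepsilon^{m/2}\le C\varepsilon^3$. The mean numbers of rank-one, rank-two and irregular clusters are at most $CN\varepsilon^{1-\eta}$, $CN\varepsilon^{2-4\eta}$ and $CN\varepsilon^{7/3}$, respectively.*

*Proof.* (a) If $k$ is outside the total span, it violates (4). Hence $|k\cdot\hat p|_{\mathbb T}>\varepsilon^{1-\eta}R$, where $R$ is the largest radius within distance $n$ of its support. Replacing $\hat p$ by $p^*$ changes this by at most $C\varepsilon R$.

If $k$ is inside the span, it lies in a single $\Lambda_Q$, because the clusters are far apart. It is then a rational combination of the elements of $Q$ with bounded denominators. So $|k\cdot p^*|_{\mathbb T}$ is either zero or at least $c$.

(b) A cluster of rank at least $r$, where $r\le m$, provides $r$ independent harmonics in a region of bounded size with $|k\cdot p|_{\mathbb T}\le C\varepsilon^{1-\eta m}$. For ranks one and two this bound improves to $C\varepsilon^{1-\eta r}$. A rank-two cluster that is not clean provides a third independent harmonic with $|k\cdot p|_{\mathbb T}\le2\varepsilon^{1/2}$. Now use independence and sum over positions. ∎

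### 4.2 Normal form

Write $p=p^*+\varepsilon y$, so that initially $|y_j|\le CR_j$. Put
$$A=|y|^2/2,\qquad \rho(x,y)=(x+p^*,y),\qquad D_M=\{|y_j|\le MR_j\text{ for all }j\}.$$
Let $\Phi_f^t$ denote the flow of a Hamiltonian $f(x,y)$, and let $\Phi_f=\Phi_f^1$.

Then $F=\rho\circ G_\varepsilon$, where $G_\mu$ is the time-one map of the time-dependent Hamiltonian $\mu w_t$. Here $w_t=2V$ for $t<1/2$ and $w_t=2A$ for $t>1/2$.

We shall also need the time-one map of the autonomous Hamiltonian $|p|^2/2+\varepsilon^2V$. We use it only in cells where $|k\cdot p|\le1$ for all harmonics. It has the same form, with $w_t=A+V(x+tp^*)$. Lemmas 2, 3 and 6 concern a fixed cell and hold for both maps.

**Lemma 2.** *Fix $M$. There are a symplectic map $\Psi$ and a Hamiltonian $H=H_0+\sum_QH_Q$ with the following properties on $D_M$.*

*(a) All components of $\Psi^{-1}F\Psi-\rho\circ\Phi_H^\varepsilon$, and their first derivatives, are at most $\varepsilon^{\eta n}$. The components of $\Psi^{\pm1}-\mathrm{id}$ and the norms $\|D\Psi^{\pm1}-I\|$ are $O(\varepsilon^\eta)$.*

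*(b) $H_0$ depends only on momenta outside the clusters. Each $H_Q$ is invariant under $\rho$. It depends on $x$ only through the projection of $x$ on $\Lambda_Q$, and only on those momenta within distance $n$ of $Q$ that belong to no other cluster.*

*(c) In the $C^3$ norm,*
$$H_Q=\frac12\sum_{j\in\operatorname{supp}Q}y_j^2-\sum_{\text{resonant }\beta\in\Lambda_Q}\cos(\beta\cdot x)+O(\varepsilon^\eta).\tag{5}$$
*If $Q$ is clean, the error in (5) is $O(\varepsilon^{1/3})$, and so are the components of $\Psi-\mathrm{id}$ on the support of $Q$.*

*Proof.* Keep $p^*$ fixed. We look for $\chi=\sum_{l=1}^n\mu^l\chi_l$ and $Z=\sum_{l=1}^n\mu^lZ_l$ such that
$$\Phi_{\chi\circ\rho}^{-1}\circ G_\mu\circ\Phi_\chi=\Phi_Z+O(\mu^{n+1}).\tag{6}$$
Put $g=\chi\circ\rho-\chi$. By the Baker–Campbell–Hausdorff and Magnus formulas [17], the formal logarithm of the left side is a series of iterated Poisson brackets of $\chi$, $g$ and $\mu w_t$, integrated over the times. Its linear part is $\mu\int w_t\,dt-g$. Each bracket contains $g$ or $w_t$, since brackets of $\chi$ alone vanish.

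At order $l$ the equation is therefore $Z_l+g_l=f_l$, where $f_l$ is determined by lower orders. We let $Z_l$ consist of the Fourier terms of $f_l$ whose harmonic is zero or resonant. Dividing the other terms by $e^{ik\cdot p^*}-1$ gives $\chi_l$.

Apart from the term $A$ in $f_1$ and $Z_1$, all these functions are sums of monomials proportional to $y^\alpha e^{ik\cdot x}$. By induction, the monomials of order $l$ have the following properties.

- Each is attached to a connected set $S$ of at most $l+1$ sites, which contains the supports of $\alpha$ and $k$. Boundedly many monomials involve a given site.
- We have $|\alpha|\le l-1$, $|k|_1\le2l$ and $\sum_jk_j=0$.
- The coefficient is a bounded number divided by divisors $e^{ik'\cdot p^*}-1$, with $k'$ nonresonant and supported in $S$. There are at most $l$ divisors in $\chi_l$, and at most $l-1$ in $f_l$, $g_l$ and $Z_l$.

Indeed, two monomials have a nonzero bracket only if their sets meet. A bracket with $A$ raises the degree by at most one, and any other bracket has degree below the sum of the two degrees. The count of divisors holds because each bracket contains $g$ or $w_t$.

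Let $R_S=\max_{j\in S}R_j$. By Lemma 1, each divisor has modulus at least $c\varepsilon^{1-\eta}R_S$. Consider the complex domain $|\operatorname{Im}x_j|\le3$, $|y_j|\le3MR_j$, where we may assume $M\ge1$. There the monomials and their derivatives of any fixed order obey the bounds
$$C(|\mu|\varepsilon^{\eta-1})^l\quad\text{in }\mu^l\chi_l,\qquad\quad C|\mu|(|\mu|\varepsilon^{\eta-1})^{l-1}\quad\text{in }\mu^lZ_l .\tag{7}$$

Let $\mu$ be complex, with $|\mu|\le c_0\varepsilon^{1-\eta}$ and $c_0$ small. Then all the vector fields in (6) have components smaller than $1/10$. On a complex neighbourhood of $D_M$ of unit width, the difference of the two maps in (6) is thus bounded and holomorphic in $\mu$. It vanishes to order $n+1$ at $\mu=0$, so Schwarz's lemma bounds it by $C\varepsilon^{\eta(n+1)}$ at $\mu=\varepsilon$. Cauchy's estimate does the same for its derivatives.

Take $\Psi=\Phi_\chi$ and $H=Z/\varepsilon$ at $\mu=\varepsilon$. This gives (a). The operator norm bound holds because the Hessian of $\chi$ has boundedly many nonzero entries in each row.

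A set $S$ meets at most one cluster. Assign each monomial of $H$, and each term $y_j^2/2$, to the cluster that it meets, or to $H_0$ if it meets none. Lemma 1(a) gives (b), and (7) gives (5). Near a clean cluster the divisors are at least $c\varepsilon^{1/2}$, and $R_S=\varepsilon^{-2\eta}$. This gives the improved bounds. ∎

### 4.3 Tangent dynamics

Decompose $y=y^\perp+\sum_Qy^Q$ orthogonally, with $y^Q\in\Lambda_Q$, and likewise $x$. We call $(x^Q,y^Q)$ the *slow variables* of $Q$.

By Lemma 2(b), the map $\rho\circ\Phi^\varepsilon_H$ conserves $y^\perp$ and each $H_Q$. Along the true orbit of $\Psi^{-1}F\Psi$, their change per step is therefore at most $\varepsilon^{\eta n-1}$. By (5), the kinetic energy of each cluster then changes by a bounded amount in total. We fix $M$ large. By induction on $t$, the orbit stays in $D_{M/2}$ for $t\le\varepsilon^{-4}$.

Order the tangent variables as $\delta y^\perp$, the slow variables, and $\delta x^\perp$. The derivative of $\Psi^{-1}F\Psi$ at time $t$ is $J_t+E_t$, where
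$$J_t=\begin{pmatrix}I&0&0\\ O(\varepsilon)&\bigoplus_QB_{Q,t}&0\\ O(\varepsilon)&O(\varepsilon)&I\end{pmatrix},\qquad \|E_t\|\le2N\varepsilon^{\eta n}.\tag{8}$$
Here $B_{Q,t}$ is the derivative of the time-$\varepsilon$ map of $H_Q$ in its slow variables, at fixed $y^\perp$. It is symplectic, and $\|B_{Q,t}\|\le1+C_0\varepsilon$ with $C_0$ depending only on $d$.

For a time interval $[0,T]$ with $T\le\varepsilon^{-4}$, put
$$U_Q(t,s)=B_{Q,t-1}\cdots B_{Q,s},\qquad \Gamma_Q=\max_{0\le s\le t\le T}\|U_Q(t,s)\|,\qquad \theta=1+\varepsilon T .$$

**Lemma 3.** *Let $\Gamma=\max(1,\max_Q\Gamma_Q)$. If $TN\varepsilon^{\eta n}\theta^4\Gamma^2\le c$, then for $t\le T$*
$$c\max_Q\|U_Q(t,0)\|\le\|DF^t\|\le C\theta^2\Gamma .$$

*Proof.* A product of consecutive matrices $J_t$ is block triangular, with middle block $\bigoplus_QU_Q$. Each of its terms contains at most two off-diagonal factors, so its norm is at most $C\theta^2\Gamma$. By Duhamel's formula, the errors $E_t$ change the product by at most $1/2$. Finally, $D\Psi^{\pm1}$ is bounded. ∎

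## 5 Regular motion inside the clusters

### 5.1 Two auxiliary estimates

The first estimate compares a perturbed orbit with an exact one. By *propagators* we mean the derivatives of the dynamics between two times along an orbit.

**Lemma 4.** *Let $f$ be the time-$\varepsilon$ map of a Hamiltonian with bounded second and third derivatives. Suppose that an orbit $z_t$, $0\le t\le T$, satisfies $\|Df^{t-s}(z_s)\|\le\Gamma e^{\lambda\varepsilon(t-s)}$ for $s\le t$, with $\Gamma\ge1$ and $\lambda\ge0$. Let points $z'_t$ and matrices $B_t$ satisfy*
$$|z_0'-z_0|\le\zeta,\qquad|z'_{t+1}-f(z'_t)|\le\varepsilon\zeta,\qquad\|B_t-Df(z_t')\|\le\varepsilon\zeta .$$
*If $\xi=\zeta\Gamma^3\theta^2e^{\lambda\theta}\le c$, then*
$$\|B_{t-1}\cdots B_s-Df^{t-s}(z_s)\|\le C\xi\,e^{\lambda\varepsilon(t-s)}.$$

*Proof.* Put $d_t=|z_t'-z_t|$. Duhamel's formula gives
$$d_t\le\Gamma\zeta e^{\lambda\varepsilon t}+\varepsilon\Gamma\sum_{s<t}e^{\lambda\varepsilon(t-s-1)}(\zeta+Cd_s^2).$$
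By induction, $d_t\le2\Gamma\theta\zeta e^{\lambda\varepsilon t}$. Hence $\|B_t-Df(z_t)\|\le C\varepsilon\Gamma\theta\zeta e^{\lambda\theta}$. Apply Duhamel's formula again, with the inductive bound $\|B_{t-1}\cdots B_s\|\le2\Gamma e^{\lambda\varepsilon(t-s)}$. ∎

We apply this lemma to the slow variables. The angles are always taken in the co-moving frame $x-tp^*$, which removes $\rho$. Unless stated otherwise, $\lambda=0$.

**Lemma 5.** *Let $h(\phi,I)$ be a Hamiltonian on a cylinder with bounded second derivatives. Let $\sigma\le1\le\Theta$ and $\theta\ge1$. Consider orbit segments of duration $\theta$ on which $|\nabla h|\le\Theta$. Outside an exceptional set of initial points, all their propagators are at most $C\theta\Theta^2\sigma^{-2}$. The exceptional set has area at most $C\theta\sigma$ if $\partial_I^2h\ge1/2$, and at most $C\theta\sigma^2$ if $h$ is $C^2$-close to a pendulum.*

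*Proof.* Call a segment exceptional if $|\nabla h|<\sigma$ somewhere on it. The length of $\nabla h$ changes by a bounded factor in unit time, and the flow preserves area. So the exceptional area is at most $C\theta$ times the area of $\{|\nabla h|\le C\sigma\}$. The latter is $O(\sigma)$ by convexity in $I$. It is $O(\sigma^2)$ for a perturbed pendulum, whose critical points are nondegenerate.

Now take any other segment. Let $X$ be the Hamiltonian vector field, and let $Y=\nabla h/|\nabla h|^2$. A propagator sends $X$ to $X$. Since it preserves $dh$, it sends $Y$ to $Y+\gamma X$ for some number $\gamma$. The number $\gamma$ is additive along the orbit, and is at most $C\sigma^{-2}$ over a unit time. Applying the propagator to the orthonormal pair $X/|X|$, $Y/|Y|$ gives the bound. ∎

### 5.2 Single resonances

We first note a consequence of Lemma 2(a). *Conditionally on the cell, the transformed initial coordinates at the sites within distance $n$ of a cluster have a bounded joint density, with momenta in a box of bounded size.* To see this, fix all the other initial coordinates. The remaining map has bounded dimension and is $C^1$-close to the identity. It is therefore injective, with Jacobian at least $1/2$.

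**Lemma 6.** *Let $Q$ have rank one, and condition on the cell.*

*(a) If $T\le\varepsilon^{-4}$, then $\Gamma_Q\le\varepsilon^{-18}$ except with probability $C\varepsilon^4$.*

*(b) If $\theta=O(\ln(1/\varepsilon))$ and $1<b'<2$, then $\Gamma_Q\le C\theta\varepsilon^{-b'-2\eta}$ except with probability $C\theta\varepsilon^{b'}$.*

*Proof.* Freeze $y^\perp$ at its transformed initial value. Then $H_Q$ has one degree of freedom, with $\partial_I^2H_Q\ge1/2$ and $\Theta\le C\varepsilon^{-\eta}$. The true orbit satisfies the closeness hypotheses of Lemma 4 with $\zeta=\varepsilon^{100}$. By the density bound and Fubini's theorem, exceptional areas bound exceptional probabilities, up to a constant factor.

For (a), use Lemmas 4 and 5 with $\sigma=\varepsilon^7$.

For (b), suppose first that $\Lambda_Q$ contains a resonant bond. Then $H_Q$ is close to a pendulum, and we take $\sigma^2=\varepsilon^{b'}$. Otherwise $H_Q=I^2/2+\text{const}+O(\varepsilon^\eta)$ in $C^2$. Since $\varepsilon^\eta\theta^2\to0$, Duhamel's formula gives $\Gamma_Q\le2\theta$. ∎

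### 5.3 The triplet at high energy

Let $\Sigma_\Omega=\{\Omega^2/2\le H_3\le5\Omega^2\}$. This set is invariant, and $\nu(\Sigma_\Omega)\le C\Omega^2$.

**Lemma 7.** *For large $\Omega$ there is a set $X_\Omega$ with $\nu(X_\Omega)\le C\Omega^{-2}$ and the following property. For initial points in $\Sigma_\Omega\setminus X_\Omega$, all propagators of the triplet flow between times in $[0,\Omega^3]$ are at most $\Omega^{50}$.*

*Proof.* A fast triplet is a weakly coupled chain of three rotors. Take the autonomous system of Section 4.2 on three sites, with the auxiliary value $\varepsilon=c_1/\Omega$. Its time-one map advances $(\phi,\omega)$ by $\varphi^\varepsilon$.

Let the central momentum range over $[0,1]$, and consider the cells that meet $\Sigma_\Omega$. In these cells $|\varepsilon\omega|$ is comparable to $c_1$. If $c_1$ is small, then $|k\cdot p|\le1$ for all harmonics. Two independent harmonics cannot both be $O(\varepsilon^{1-\eta m})$, since they determine $\varepsilon\omega$. So there is at most one cluster, and it has rank one.

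By Lemmas 6(a) and 3, we have $\|DF^t\|\le C\varepsilon^{-24}$ for all $t\le\varepsilon^{-4}$, outside a fraction $C\varepsilon^4$ of each cell. This time interval covers the triplet time $\Omega^3$. A symplectic matrix and its inverse have equal norms, so all propagators are at most $C\varepsilon^{-48}\le\Omega^{50}$. The triplet flow is a linear factor of this system. Its exceptional measure is therefore at most $C\varepsilon^4\Omega^2$. ∎

The growth rate of $D\varphi^t$ is uniformly bounded. Subadditivity and Lemma 7 therefore give
$$\int_{\Sigma_\Omega}\lambda_*\,d\nu\le\Omega^{-3}\int_{\Sigma_\Omega}\ln\|D\varphi^{\Omega^3}\|\,d\nu\le C\,\frac{\ln\Omega}{\Omega}.\tag{9}$$
Summing over dyadic values of $\Omega$ proves that $h_3<\infty$.

### 5.4 Double resonances

Let $Q$ be clean. Let $h_Q$ be the main part of (5), viewed as a function of the slow variables. By Lemma 2(c), we may apply Lemma 4 to $h_Q$ with $\zeta=C\varepsilon^{1/3}$. The exact orbit may be started, at any time, from the *untransformed* slow variables. This lets us use the invariance of $\mathbb P$.

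The cluster has at most two resonant bonds, and there are two cases.

*Split clusters.* Suppose that no two resonant bonds share a site. Then these bonds are orthogonal, and $h_Q$ is a sum of two uncoupled systems, each a pendulum or a free rotor.

Cut time into pieces of $\lfloor\varepsilon^{-1.01}\rfloor$ steps. Call a piece exceptional if one of the pendula starts it in the exceptional set of Lemma 5, with $\sigma=\varepsilon^{0.01}$. This set has area at most $C\varepsilon^{0.01}$. On every other piece, Lemmas 4 and 5 give $\|U_Q(t,s)\|\le\varepsilon^{-0.04}$.

At the start of an exceptional piece, two things hold for some bond $\beta$. The pair $(\beta\cdot x,\beta\cdot p/\varepsilon)$ lies in this set, and a nearby harmonic independent of $\beta$ has $|k\cdot p|_{\mathbb T}\le C\varepsilon^{1-2\eta}$. By invariance of $\mathbb P$, for any given piece,
$$\langle\text{number of split clusters for which the piece is exceptional}\rangle\le CN\varepsilon^{2.005}.\tag{10}$$

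*Triplet clusters.* Otherwise the two resonant bonds form a triplet $\Delta$, and $h_Q=H_3$ in the coordinates $z_\Delta$. Since $H_Q$ and $y^\perp$ are nearly conserved, $H_3(z_\Delta)$ changes by less than $1$ during $\varepsilon^{-4}$ steps.

Fix a large $\Omega_0$. The cluster is *slow* if initially $H_3\le\Omega_0^2$. Otherwise it is *fast*. Its class is then the number $\Omega\in\{\Omega_0,2\Omega_0,4\Omega_0,\dots\}$ with $\Omega^2<H_3\le4\Omega^2$. A fast cluster remains in $\Sigma_\Omega$, and $\Omega\le C\varepsilon^{-2\eta}$.

For class $\Omega$, cut time into pieces of $\lfloor\Omega^3/\varepsilon\rfloor$ steps. Call a piece exceptional if it starts with $z_\Delta\in X_\Omega$. Since $\varepsilon^{1/3}\Omega^{156}\to0$, Lemmas 4 and 7 give $\|U_Q(t,s)\|\le C\Omega^{50}$ on the other pieces. At every time $z_\Delta$ has distribution $K\nu$. Hence, for any given piece,
$$\begin{aligned}\langle\text{number of clusters of class }\Omega\rangle&\le CKN\Omega^2,\\ \langle\text{number of them for which the piece is exceptional}\rangle&\le CKN\Omega^{-2}.\end{aligned}\tag{11}$$
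The constants do not depend on $\Omega_0$.

## 6 Triplets as the source of strong chaos

We now prove Theorem 1. Put $b=2au\in(1,2)$. Then $\theta=(b/u)\ln(1/\varepsilon)+O(1)$, and the threshold $e^{u\varepsilon T}$ is comparable to $\varepsilon^{-b}$. We require in addition that $\eta\le\min(b-1,2-b)/20$.

Every $\Gamma_Q$ is at most $e^{C_0\theta}$, a power of $1/\varepsilon$ that does not depend on $n$. So Lemma 3 applies if $n$ is large enough.

Call a cluster *quiet* if $\Gamma_Q\le\varepsilon^{-b+c}$. Call it *unstable* if $\|U_Q(t,0)\|\ge\varepsilon^{-b-c}$ for some $t\le T$. Here $c>0$ is small and fixed. By Lemma 3, the event $\lambda^{(T)}>u\varepsilon$ occurs if some cluster is unstable, and it does not occur if all clusters are quiet.

### 6.1 Clusters other than slow triplets

By Lemma 1, outside an event of probability $o(KN)$ the construction succeeds and there are no irregular clusters.

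For rank one, use Lemma 6(b) with $b'=(1+b)/2$. The mean number of such clusters that are not quiet is at most $CN\theta\varepsilon^{1-\eta+b'}=o(KN)$.

For split clusters, $[0,T]$ lies in a single piece. By (10), all of them are quiet outside an event of probability $o(KN)$.

For a fast triplet, the nonexceptional pieces contribute at most $(2\theta\Omega^{-3}+1)\ln(C\Omega^{50})$ to $\ln\Gamma_Q$. This is below $\frac14\ln(1/\varepsilon)$ when $\Omega_0$ is large. The exceptional pieces contribute at most $C_0\varepsilon$ per step. By (11), their total contribution over all fast triplets has mean at most $C\theta KN\Omega_0^{-2}$. By Markov's inequality, all fast triplets are quiet outside an event of probability $CKN\Omega_0^{-2}$.

Finally, by (9), the probability that some triplet has both $H_3(z_\Delta)>\Omega_0^2$ and $\lambda_*(z_\Delta)>u$ is at most $CKN\Omega_0^{-1/2}$.

### 6.2 Slow triplets

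Suppose that $H_3(z_\Delta)\le\Omega_0^2$. Both bonds of $\Delta$ satisfy (4), so they belong to the span of one cluster $Q$. By Lemma 1(a) they are resonant. Since irregular clusters have been excluded, $Q$ is a slow triplet cluster.

We may also assume that every nonresonant harmonic near $Q$ has $|k\cdot p^*|_{\mathbb T}\ge\varepsilon^\eta$. Otherwise there is a third independent small combination, and the total probability of this is $O(KN\varepsilon^\eta)$.

Under this assumption, the terms of order $l\ge3$ in $H_Q$ are $O(\varepsilon^{2-6\eta})$, and the term of order two can be computed. The functions $V$, $\chi_1$ and $g_1$ depend only on $x$, so every nonzero bracket of order two contains $A$. A bracket with $A$ preserves harmonics, and $\chi_1$ and $g_1$ are nonresonant. Up to a function of $y^\perp$, we thus have
$$H_Q=h_Q\pm\tfrac\varepsilon2\,y\cdot\nabla V_Q+O(\varepsilon^{2-6\eta}),\qquad V_Q=-\cos\phi_1-\cos\phi_2 .$$
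The symplectic shift $y\mapsto y\pm\frac\varepsilon2\nabla V_Q$ absorbs the middle term.

Let $z'$ be the initial slow point after this shift. Lemma 4 now applies to the triplet orbit of $z'$, with
$$\zeta=C\varepsilon^{2-6\eta}.$$
We have $|z'-z_\Delta|=o(1)$. By Section 5.2, $z'$ has a bounded density conditionally on the cell. The relevant cells have total probability $O(K)$ for each $\Delta$.

We use the standard temperedness in Oseledets' theorem [16]. For each $\delta>0$ and almost every $z$, there is $\Gamma_0(z)<\infty$ such that, for $0\le s\le t$,
$$\|D\varphi^{t-s}(\varphi^sz)\|\le\Gamma_0\,e^{\lambda_*(z)(t-s)+\delta t},\qquad \|D\varphi^t(z)\|\ge\Gamma_0^{-1}e^{(\lambda_*(z)-\delta)t}.\tag{12}$$

Choose a small $\delta_1>0$. Then choose $b_1$ with
$$b<b_1<\min\{2-6\eta,\ b(1+\delta_1/u)\}.$$
Next choose $\delta$ so small that
$$4\delta b/u<\min\{b_1-b,\ 2-6\eta-b_1\},\qquad 4\delta<\delta_1 .$$
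Finally choose compact sets $\mathcal G_\pm\subset\{H_3\le\Omega_0^2+1\}$ on which $\pm(\lambda_*-u)\ge\delta_1$ and $\Gamma_0$ is bounded.

Since $\nu\{\lambda_*=u\}=0$, these choices can be made so that the two sets cover $\{H_3\le\Omega_0^2+1\}$ up to an arbitrarily small measure. Outside an event whose probability is an arbitrarily small multiple of $KN$, both $z_\Delta$ and $z'$ then lie in $\mathcal G_+\cup\mathcal G_-$ for every slow triplet. The two sets are at a positive distance from each other, so $z_\Delta$ and $z'$ lie in the same one.

Apply Lemma 4 with $\lambda=\lambda_*(z')$ and $\Gamma=Ce^{\delta\theta}$.

If $z'\in\mathcal G_-$, then $\xi\le C\theta^2\varepsilon^{2-6\eta-b}\to0$. Therefore $\Gamma_Q\le Ce^{(u-\delta_1+\delta)\theta}$, and the cluster is quiet.

If $z'\in\mathcal G_+$, apply the lemma only up to the time $t^*=\lfloor b_1\ln(1/\varepsilon)/(\lambda\varepsilon)\rfloor$, which is at most $T$. Now $\xi\le C\theta^2\varepsilon^{2-6\eta-b_1}e^{3\delta\theta}=o(e^{-\delta\theta})$. The error in Lemma 4 is thus negligible compared with the lower bound in (12). Hence $\|U_Q(t^*,0)\|\ge c\,\varepsilon^{-b_1}e^{-\delta\theta}$, and the cluster is unstable.

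We let $K\to0$, then let the uncovered measure tend to zero, and then let $\Omega_0\to\infty$. This proves the first assertion of Theorem 1.

### 6.3 The Poisson law

Let $E=\{\lambda_*>u,\ H_3\le\Omega_0^2\}$. Each event $\{z_\Delta\in E\}$ has probability $K\nu(E)$. It is independent of the family of such events for the triplets disjoint from $\Delta$. Two distinct overlapping triplets contain three independent bonds, so their joint probability is $O(\varepsilon^3)$.

We use the Chen–Stein bound [18, Theorem 1]. For such a family, the probability that no event occurs differs from the exponential of minus the mean number of events by at most two sums over overlapping pairs. The first is the sum of the products of their probabilities, and the second is the sum of the joint probabilities of distinct pairs. Both sums are $O(N\varepsilon^3)=o(KN)$.

The mean number of events is $\kappa KN\nu(E)$. Letting $\Omega_0\to\infty$ gives (2). ∎

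## 7 The spectrum at infinite times

### 7.1 Reduction to clusters

For a matrix $B$ with singular values $s_i$, and for $w\ge0$, put
$$\mathcal S_w(B)=\sum_i(\ln s_i-w)_+=\max_{r\ge0}\big(\ln\|\wedge^rB\|-rw\big).$$
This functional is additive over direct sums and nonincreasing in $w$. It also satisfies
$$\mathcal S_{w+w'}(BB')\le\mathcal S_w(B)+\mathcal S_{w'}(B'),\qquad \mathcal S_0(I+B)\le\operatorname{rank}B\cdot\ln(1+\|B\|).$$
Oseledets' theorem and the invariance of $\mathbb P$ give, for every $T$,
$$\Big\langle\sum_i(\lambda_i-u\varepsilon)_+\Big\rangle\le T^{-1}\big\langle\mathcal S_{u\varepsilon T}(DF^T)\big\rangle .\tag{13}$$
Fix $\tau\ge1$ and put $q=\lceil\tau/\varepsilon\rceil$. Choose a multiple $T$ of $q$ between $\varepsilon^{-4}/2$ and $\varepsilon^{-4}$.

We first reduce to $N\le\varepsilon^{-9d}$. If $L>2\varepsilon^{-8}$, remove bonds so as to cut the lattice into boxes with sides between $\varepsilon^{-8}/2$ and $2\varepsilon^{-8}$. Call the resulting map $F'$.

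Information travels one site per step. So $DF^T$ and $D(F')^T$ differ in at most $CNT\varepsilon^8$ rows. Both matrices and their inverses have norms at most $e^{C\varepsilon T}$. It follows that
$$\mathcal S_{u\varepsilon T}(DF^T)\le\mathcal S_{u\varepsilon T}(D(F')^T)+CNT^2\varepsilon^9 .$$
The last term is at most $CNT\varepsilon^5$, and the first is additive over the boxes. We may therefore work on a graph as in Section 4, with at most $\kappa N$ triplets.

**Lemma 8.** *For each cluster, let $[0,T]$ be cut into pieces on which all the $U_Q(t,s)$ have norm at most $\varepsilon^{-20}$. Let slow triplets be cut at the multiples of $q$. Write $U$ for the propagator over a whole piece. Then*
$$\mathcal S_{u\varepsilon T}(DF^T)\le\sum_{Q\text{ slow}}\ \sum_{\text{pieces}}\mathcal S_{u\varepsilon q}(U)+\sum_{\text{other }Q}\ \sum_{\text{pieces}}\mathcal S_0(U)+CN\big(\ln(1/\varepsilon)+\varepsilon^4T\big).$$

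*Proof.* Conjugate (8) by $\operatorname{diag}(1,\varepsilon^{44},\varepsilon^{88})$. Each step becomes $(I+E_t')J_t'$, where $J_t'$ is the block-diagonal part of $J_t$ and $\|E_t'\|\le C\varepsilon^{44}$. This conjugation and $\Psi$ together cost at most $CN\ln(1/\varepsilon)$.

Let $P_t$ be block diagonal, with identity outer blocks and with middle blocks $U_Q(t,s)$, where $s$ is the last cut of $Q$ not later than $t$. Then $P_0=P_T=I$ and $\|P_t^{\pm1}\|\le\varepsilon^{-20}$. Therefore
$$P_{t+1}^{-1}(I+E_t')J_t'P_t=(I+O(\varepsilon^4))\,Y_t,\qquad Y_t=P_{t+1}^{-1}J_t'P_t .$$
The block of $Y_t$ for $Q$ is the identity, unless a piece ends at time $t+1$. In that case it is the propagator over that piece.

Now use subadditivity. Assign the threshold $u\varepsilon q$ to $Y_t$ when $q$ divides $t+1$, and the threshold zero to all other factors. ∎

### 7.2 Summation of the contributions

We choose the pieces as follows. A rank-one cluster that obeys the bound of Lemma 6(a) gets a single piece. Split clusters and fast triplets get the pieces of Section 5.4. All exceptional pieces, and all remaining clusters except slow triplets, are cut into single steps. Each single step costs at most $C\varepsilon$. If the construction fails, we use the trivial bound $CN\varepsilon T$.

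After averaging and dividing by $NT$, the contributions are as follows.

| Source | Bound | Reason |
|---|---|---|
| Failure, remainder in Lemma 8, rank one | $C\varepsilon^4\ln(1/\varepsilon)$ | Lemmas 1, 6(a) |
| Irregular clusters | $C\varepsilon^{10/3}$ | Lemma 1 |
| Split clusters | $C\varepsilon^{3.01-4\eta}\ln(1/\varepsilon)+C\varepsilon^{3.005}$ | Lemma 1, (10) |
| Fast triplets of class $\Omega$ | $C\varepsilon^3(\Omega^{-1}\ln\Omega+\Omega^{-2})$ | (11) |

The first three rows are $o(\varepsilon^3)$. The last row sums to at most $C\varepsilon^3\Omega_0^{-1/2}$, with $C$ independent of $\tau$ and $\Omega_0$.

It remains to treat the slow triplets. By Lemma 4 with $\Gamma=e^{C\tau}$, the propagator over a piece starting at time $s$ equals $D\varphi^\tau(z_\Delta(s))+o(1)$. Here the derivative is written in orthonormal slow coordinates. The point $z_\Delta(s)$ lies in $\{H_3\le\Omega_0^2+1\}$, and its distribution is $K\nu$. Each triplet has $T/q\le T\varepsilon/\tau$ pieces, and $\varepsilon q\ge\tau$.

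By (13), the left side of (3) is therefore at most
$$\frac\kappa\tau\int_{H_3\le\Omega_0^2+1}\mathcal S_{u\tau}(D\varphi^\tau)\,d\nu+C\Omega_0^{-1/2}.$$
As $\tau\to\infty$, the quantity $\tau^{-1}\mathcal S_{u\tau}(D\varphi^\tau)$ stays bounded and converges almost everywhere to $(\lambda_*-u)_+$. Finally let $\Omega_0\to\infty$. Since $\int(\lambda_*-u)_+\,d\nu=\int_u^\infty W$, this proves Theorem 2. ∎

## 8 Conclusion

To leading order in the coupling, strong chaos in the lattice (1) can come only from triplets of neighbouring rotors. On the logarithmic time scale its probability obeys the exact law (2). At infinite times, the same function $W$ bounds the whole Lyapunov spectrum, uniformly in the size of the lattice. Pairs, higher resonances and larger clusters together contribute only $o(NK^{3/2})$ to this bound.

Two questions remain open. First, we have not proved that $h_3>0$, although the Poincaré sections in [1] strongly suggest it. By Theorem 1, this property is necessary and sufficient for the finite-time law to have a nonzero coefficient at some $u>0$. By Theorem 2, it is also necessary for any infinite-time lower bound $\mathbb P(\lambda_1>u\sqrt K)\ge cKN$.

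Second, (3) is an inequality. Equality at $u=0$ would require continuity of the triplet's entropy under the perturbation caused by the rest of the lattice, and our method gives only upper semicontinuity.

## References

1. M. Mulansky, K. Ahnert, A. Pikovsky, D. L. Shepelyansky, Strong and weak chaos in weakly nonintegrable many-body Hamiltonian systems, arXiv:1103.2634.
2. K. Kaneko, T. Konishi, Phys. Rev. A 40, 6130 (1989).
3. D. M. Basko, Weak chaos in the disordered nonlinear Schrödinger chain: destruction of Anderson localization by Arnold diffusion, arXiv:1005.5033.
4. D. M. Basko, On the local nature and scaling of chaos in weakly nonlinear disordered chains, arXiv:1206.1149.
5. M. Malishava, S. Flach, Lyapunov spectrum scaling for classical many-body dynamics close to integrability, arXiv:2109.01361.
6. G. M. Lando, S. Flach, Thermalization slowing down in multidimensional Josephson junction networks, arXiv:2306.14398.
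7. L. Biasco, L. Chierchia, Singular KAM theory, arXiv:2309.17041.
8. C. E. Wayne, Commun. Math. Phys. 96, 311 (1984).
9. W. De Roeck, F. Huveneers, Commun. Pure Appl. Math. 68, 1532 (2015).
10. A. Lakshminarayan, S. Tomsovic, On the Kolmogorov–Sinai entropy of many-body Hamiltonian systems, arXiv:1102.2796.
11. OpenAI, Positive metric entropy for the standard map at large parameters, preprint (2026), github.com/openai/math.
12. S. Slijepčević, Positivity of metric entropy of the standard map at large parameters, arXiv:2611.09361.
13. N. N. Nekhoroshev, Russ. Math. Surv. 32(6), 1 (1977).
14. J. Pöschel, Math. Z. 213, 187 (1993).
15. C. Froeschlé, E. Lega, R. Gonczi, Celest. Mech. Dyn. Astron. 67, 41 (1997).
16. L. Barreira, Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press (2007).
17. W. Magnus, Commun. Pure Appl. Math. 7, 649 (1954).
18. R. Arratia, L. Goldstein, L. Gordon, Ann. Probab. 17, 9 (1989).
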